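\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Frm}{\mathsf{Frm}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Opn}{\mathcal{O}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Tjoin}{(T{\textstyle\bigvee})}
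\newcommand{\Tmeet}{(T{\textstyle\bigwedge})}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Idl}{Idl}
\DeclareMathOperator{\SRD}{SRD}

\title[Compactness for generalized powerlocales]{Compactness for generalized powerlocales and coreflexive equalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Venema, Vickers and Vosmaer that the generalized powerlocale of a set functor $T$ preserves compactness exactly when $T$ preserves finite sets. It follows from a necessary and sufficient test on finite posets, valid for every locally continuous endofunctor on locales that preserves codirected limits and coreflexive equalizers. We answer two more questions of the same authors: their construction takes monads to monads, and on compact Hausdorff spaces it is a uniform completion. The opposites of the resulting categories of coalgebras are monadic over $\Set$.
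\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The first theorem about hyperspaces, due to Vietoris \cite{Vietoris}, is that they inherit compactness. Johnstone gave the construction a point-free form, the Vietoris powerlocale, and showed that it is a monad on the category of locales which preserves compactness, with no separation axiom required \cite{Stone,Johnstone,JV}. His presentation uses two operators $\Box$ and $\Diamond$, and so ties the construction to Kripke semantics, that is, to the powerset functor.

Coalgebraic logic replaces the powerset by a general set functor $T$, and the pair $\Box,\Diamond$ by Moss's cover modality $\nabla$ \cite{Moss}. Venema, Vickers and Vosmaer \cite{VVV} used the axioms of $\nabla$ to attach an endofunctor $V_T$ on frames to every finitary standard set functor $T$ that preserves weak pullbacks. The finite powerset functor gives back Johnstone's construction. They proved that $V_T$ preserves regularity and zero-dimensionality and, if $T$ preserves finite sets, that it preserves compact \emph{zero-dimensional} frames. In \cite[Section~5]{VVV} they conjecture that for such $T$ it preserves all compact frames, and they leave open the compact regular case as well. They also ask whether $V_T$ is a comonad when $T$ is a monad, and how the expected functor on compact Hausdorff spaces could be described directly. A different way of lifting set functors to spaces was later studied in \cite{BGV}. To the best of our knowledge, the three problems have remained open, except for particular functors such as the finite powerset.

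We solve them with an idea of Abbadini and Di Liberti \cite{AD}. To prove that Vietoris coalgebras are dual to a variety, they show that hyperspace functors preserve codirected limits and \emph{coreflexive equalizers}. The decisive step is \cite[Lemma~3.24]{AD}: if two morphisms $f,g\colon X\rightrightarrows Y$ of compact ordered spaces have a common retraction and equalizer $E$, then, for every closed $K\subseteq X$,
\[
\up f[K]=\up g[K]\quad\Longrightarrow\quad \up K=\up(K\cap E).
\]
We read the case $K=X$ as a way of proving compactness: a subspace $E$ of a compact space $X$ is compact as soon as its saturation $\up E$ is all of $X$. This principle holds for locales, and every compact locale is an equalizer to which it applies. A functor that preserves the two kinds of limits can therefore be tested on finite objects. Our results are the following.

\begin{itemize}
\item[\ref{t:criterion}] A locally continuous endofunctor $H$ on locales that preserves codirected limits and coreflexive equalizers preserves compactness if and only if, for each finite poset $P$, the locale $H(\min P)$ is compact and no proper open of $HP$ contains it.
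\item[\ref{t:conjecture}] $V_T$ preserves compactness if and only if $T$ preserves finite sets.
\item[\ref{t:monad}] $V_{TS}\cong V_TV_S$, and each monad structure on $T$ induces a comonad structure on $V_T$, i.e.\ a monad on locales.
\item[\ref{t:completion}] If $T$ preserves finite sets, the induced functor $\V_T$ on compact Hausdorff spaces maps $X$ to the completion of $TX$ under the lifted uniformity.
\item[\ref{t:monadic}] The opposites of the categories of coalgebras for these functors are monadic over $\Set$.
\end{itemize}

For the lower, upper and Vietoris powerlocales, preservation of coreflexive equalizers was proved by Townsend and Vickers \cite{TV}. The use of these two kinds of (co)limits to reduce a functor to its finite part goes back, for finitary varieties, to Kurz and Rosick\'y \cite{KR}. We work classically and use the axiom of choice.

\subsubsection*{Structure of the paper}
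Section~\ref{s:frames} collects what we need on reflexive coequalizers of frames. Section~\ref{s:criterion} proves the general test for compactness, and Section~\ref{s:power} applies it to $V_T$. Section~\ref{s:monads} deals with monads, and Section~\ref{s:CH} with compact Hausdorff spaces and coalgebras.

\section{Frames, reflexive coequalizers and tame functors}\label{s:frames}

We work on the algebraic side, where codirected limits and coreflexive equalizers of locales become directed colimits and reflexive coequalizers of frames. Recall that a parallel pair is \emph{reflexive} if it has a common section. Our reference for frames is \cite{Stone}.

\begin{notation}\label{n:frames}
We write $\Frm$ for the category of frames, $\Loc$ for its opposite, and $\DL$ for the category of bounded distributive lattices. Sublattices contain $0$ and $1$, and directed sets are nonempty. Frame homomorphisms are ordered pointwise, and their directed joins are computed pointwise.

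For a preordered set $P$, we let $\Up P$ be the frame of its upsets. A monotone map $t$ gives the inverse image homomorphism $\Up t$. By Birkhoff duality, $\Up$ restricts to a dual equivalence between finite posets and finite frames.

The category $\Frm$ is monadic over $\Set$, and $FX$ denotes the free frame on $X$. For finite $X$ we have $FX=\Up(\Pow X)$, and each homomorphism $h\colon FX\to\Up P$ equals $\Up t$ for the monotone map $t(p)=\{x\in X\mid p\in h(x)\}$.
\end{notation}

\subsection{Reflexive coequalizers and compactness}

A frame is \emph{compact} if every directed subset with join $1$ contains $1$. A homomorphism $h$ is \emph{codense} if $h(x)=1$ implies $x=1$.

\begin{remark}\label{r:codense}
Let $h\colon N\to L$ be codense. If $L$ is compact, then clearly so is $N$. If $N$ is compact and $h$ is surjective, then $L$ is compact: for a directed $S\subseteq L$ with join $1$, the join of the ideal $h^{-1}[\dn S]$ is mapped to $1$, so it equals $1$, and hence the ideal contains $1$.
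\end{remark}

\begin{remark}\label{r:presentation}
The ideal functor $\Idl\colon\DL\to\Frm$ is left adjoint to the forgetful functor. We regard a lattice $D$ as the sublattice of principal ideals of $\Idl D$. The frame $\Idl D$ is compact, and it is the directed colimit in $\Frm$ of the finite sublattices of $D$.

Every frame $L$ has a presentation
\begin{equation}\label{e:presentation}
\Idl\Idl L\overset{f}{\underset{g}{\rightrightarrows}}\Idl L\xrightarrow{\ \varepsilon\ }L,
\end{equation}
where $\varepsilon(I)=\bigvee I$, and where $f$ and $g$ map a generator $I\in\Idl L$ to $I$ and to $\dn\bigvee I$, respectively. This is a coequalizer, since a homomorphism coequalizes $f$ and $g$ exactly when its value on $I$ depends only on $\bigvee I$. A common section is obtained by applying $\Idl$ to the inclusion $L\to\Idl L$. All these maps are natural in $L$.

Now let $L$ be the colimit of a directed diagram $(L_i)$ of frames. Let $D$ and $D'$ be the colimits in $\DL$ of $(L_i)$ and of $(\Idl L_i)$; they are computed as in $\Set$. The colimit of the presentations of the $L_i$ is a reflexive coequalizer
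\begin{equation}\label{e:colimit}
\Idl D'\rightrightarrows\Idl D\longrightarrow L.
\end{equation}
\end{remark}

A map is \emph{Scott-continuous} if it preserves directed joins. The next lemma is a form of the double coverage theorem of Vickers and Townsend \cite{VT}. The common section allows a short direct proof.

\begin{lemma}\label{l:scott}
Let $q\colon N\to L$ be the coequalizer of a reflexive pair $f,g\colon M\rightrightarrows N$ in $\Frm$. Let $B$ be a finite set, $K$ a frame, and $\phi\colon N^B\to K$ a Scott-continuous map with $\phi(f\circ m)=\phi(g\circ m)$ for all $m\in M^B$. Then $q\circ a=q\circ a'$ implies $\phi(a)=\phi(a')$.
\end{lemma}

\begin{proof}
Let $s$ be a common section. It is enough to change one coordinate at a time, so let $\psi\colon N\to K$ be obtained from $\phi$ by fixing all coordinates but one. Each fixed value $c$ equals both $f(s(c))$ and $g(s(c))$, and therefore $\psi\circ f=\psi\circ g$. Put
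\[
x\sim y\iff \psi((x\wedge c)\vee d)=\psi((y\wedge c)\vee d)\ \text{ for all }c,d\in N.
\]
By distributivity, $x\sim y$ implies $x\wedge z\sim y\wedge z$ and $x\vee z\sim y\vee z$, so $\sim$ is a lattice congruence. An arbitrary join is the directed join of its finite subjoins, and $x\mapsto\psi((x\wedge c)\vee d)$ is Scott-continuous. Hence $\sim$ is a frame congruence.

Evaluating $\psi\circ f=\psi\circ g$ at $(m\wedge s(c))\vee s(d)$ shows that $f(m)\sim g(m)$ for all $m\in M$. Thus $\sim$ contains the kernel of $q$. Taking $c=1$ and $d=0$, we see that $q(x)=q(y)$ implies $\psi(x)=\psi(y)$.
\end{proof}

Here is the point-free version of the principle stated in the introduction.

\begin{corollary}\label{c:key}
Let $q\colon N\to L$ be the coequalizer of a reflexive pair $f,g\colon M\rightrightarrows N$ in $\Frm$. If $N$ is compact and $f^{-1}(1)=g^{-1}(1)$, then $q$ is codense and $L$ is compact.
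\end{corollary}

\begin{proof}
The characteristic function $\phi\colon N\to\{0,1\}$ of $\{1\}$ is Scott-continuous and satisfies $\phi\circ f=\phi\circ g$. By Lemma~\ref{l:scott}, $q(x)=q(1)$ implies $x=1$. By Remark~\ref{r:codense}, $L$ is compact.
\end{proof}

As a first application we recover a known fact on limits of compact locales (cf.\ \cite{Vermeulen}).

\begin{lemma}\label{l:colimit}
Let $L$ be the colimit of a directed diagram $(L_i)$ of compact frames. Then $L$ is compact, and an element of $L_i$ that becomes $1$ in $L$ becomes $1$ in $L_j$ for some $j\geq i$.
\end{lemma}

\begin{proof}
Call $f$ and $g$ the parallel maps in \eqref{e:colimit}. Let $m\in D'$ be represented by an ideal $I$ of $L_i$. Then $f(m)=1$ means that some element of $I$ becomes $1$ in some $L_j$, while $g(m)=1$ means that $\bigvee I$ becomes $1$ in some $L_j$. These are equivalent, because each $L_j$ is compact. Every element of $\Idl D'$ is a directed join of elements of $D'$ and $\Idl D$ is compact, so $f^{-1}(1)=g^{-1}(1)$. By Corollary~\ref{c:key}, $L$ is compact and $\Idl D\to L$ is codense. In particular, an element of $L_i$ that becomes $1$ in $L$ is already $1$ in $D$.
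\end{proof}

\subsection{Tame functors}

\begin{definition}
A functor $H\colon\Frm\to\Frm$ is \emph{locally continuous} if its action on each hom-set is Scott-continuous. We call $H$ \emph{tame} if it is locally continuous and preserves directed colimits and reflexive coequalizers.
\end{definition}

The identity functor is tame, and tame functors are closed under composition.

\begin{lemma}\label{l:approx}
Let $H$ be tame and let $L$ be a frame. Every element of $HL$ is a directed join of elements of the form $Hk(w)$, with $X$ a finite set, $k\colon FX\to L$ a homomorphism and $w\in HFX$.
\end{lemma}

\begin{proof}
The counit $FL\to L$ is a reflexive coequalizer. Hence $HFL\to HL$ is a coequalizer, and so it is surjective. The frame $HFL$ is the directed colimit of the frames $HFX$ with $X\subseteq L$ finite. The union of their images is therefore a sublattice that generates $HFL$, and each element of $HFL$ is a directed join of members of this sublattice.
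\end{proof}

\section{Tame functors on compact frames}\label{s:criterion}

In this section we determine which tame functors preserve compactness. Both directions rest on Corollary~\ref{c:key}. We begin with sufficiency.

\begin{proposition}\label{p:sufficient}
Let $H$ be a tame functor that maps finite frames to compact frames, and codense homomorphisms between finite frames to codense homomorphisms. Then $H$ preserves compactness.
\end{proposition}

\begin{proof}
Let $L$ be compact. Write $f,g\colon M\rightrightarrows N$ for the pair in \eqref{e:presentation}, so that $N=\Idl L$. Compactness of $L$ says that $\varepsilon$ is codense. Since $\varepsilon f=\varepsilon g$, we get
\begin{equation}\label{e:same}
f^{-1}(1)=g^{-1}(1).
\end{equation}
The frame $HN$ is the directed colimit of the compact frames $HA$, with $A$ a finite sublattice of $L$. By Lemma~\ref{l:colimit}, it is compact. Moreover, $HL$ is the coequalizer of the reflexive pair $Hf,Hg$. By Corollary~\ref{c:key}, it remains to show that $(Hf)^{-1}(1)=(Hg)^{-1}(1)$.

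\begin{claim}\label{cl:depends}
For a finite set $X$ and a homomorphism $h\colon FX\to N$, the set $(Hh)^{-1}(1)$ depends only on $h^{-1}(1)$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $u$ be the least element of the finite filter $h^{-1}(1)$, and let $\pi_u\colon FX\to\dn u$ be the homomorphism $x\mapsto x\wedge u$. We show that $(Hh)^{-1}(1)=(H\pi_u)^{-1}(1)$. The restriction $h'\colon\dn u\to N$ of $h$ is a codense homomorphism, and $h=h'\circ\pi_u$.

Suppose first that $h$ takes values in the sublattice $L$ of $N$. For each finite sublattice $A$ of $L$ that contains these values, $\dn u\to A$ is a codense homomorphism between finite frames, so $H(\dn u)\to HA$ is codense. By Lemma~\ref{l:colimit}, $Hh'$ is codense, which gives the required equality.

In general, approximating the values of $h$ on the generators, we can write $h$ as a directed join of homomorphisms $h_i$ with values in $L$. Since $N$ is compact, $h_i(u)=1$ for all large $i$. As $h_i\leq h$, for these $i$ we have $h_i^{-1}(1)=h^{-1}(1)$. By local continuity and compactness of $HN$, we have $Hh(w)=1$ if and only if $Hh_i(w)=1$ for all large $i$. By the first case, this is equivalent to $H\pi_u(w)=1$.
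\end{proof}

Let $w\in HM$ satisfy $Hf(w)=1$. By Lemma~\ref{l:approx} and compactness of $HN$, there are a finite set $X$, a homomorphism $k\colon FX\to M$ and $w'\in HFX$ with $Hk(w')\leq w$ and $H(fk)(w')=1$. By \eqref{e:same}, $(fk)^{-1}(1)=(gk)^{-1}(1)$. Claim~\ref{cl:depends} gives $H(gk)(w')=1$, and so $Hg(w)=1$. The opposite inclusion is symmetric.
\end{proof}

For a finite poset $P$, we write $\min P$ for the antichain of its minimal elements.

\begin{proposition}\label{p:necessary}
Let $H$ be a tame functor that preserves compactness. For every finite poset $P$, the homomorphism $H\Up P\to H\Up(\min P)$ induced by the inclusion is codense.
\end{proposition}

\begin{proof}
For a monotone map $t$, write $t^\sharp\coloneqq H\Up t$. For a chain $C$, let $P[C]$ be the lexicographic sum obtained from $P$ by replacing each non-minimal element with a copy of $C$. There is a monotone projection $\pi\colon P[C]\to P$, and each $c\in C$ gives a monotone section $i_c$ of $\pi$. A monotone map $t\colon C\to C'$ induces a monotone map $P[t]\colon P[C]\to P[C']$ with $P[t]\circ i_c=i_{t(c)}$.

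For the chain $2=\{0<1\}$, the maps $i_0,i_1\colon P\rightrightarrows P[2]$ have a common retraction, and their equalizer is $\min P$. A quotient of a finite frame is finite. Hence, by Birkhoff duality, $\Up P\to\Up(\min P)$ is the coequalizer in $\Frm$ of the reflexive pair $\Up i_0,\Up i_1$. The functor $H$ preserves it, and $H\Up P$ is compact. By Corollary~\ref{c:key}, it is enough to show that $i_0^\sharp(w)=1$ if and only if $i_1^\sharp(w)=1$. One implication holds because $i_0\leq i_1$ gives $i_0^\sharp\leq i_1^\sharp$.

For the other, let $C$ be the chain of non-positive integers. Every element of $P[C]$ lies above an element of the finite set $\min P$. So $\Up(P[C])$ is compact, and hence $H\Up(P[C])$ is compact. For $n\geq0$, let $t_n\colon C\to2$ be the characteristic function of $\{c\mid c\geq-n\}$. The maps $P[t_n]$ increase with $n$, and at each point they eventually agree with $i_1\circ\pi$. Thus $\Up(i_1\circ\pi)$ is the directed join of the $\Up(P[t_n])$. If $i_1^\sharp(w)=1$, local continuity gives
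\[
\bigvee_n P[t_n]^\sharp(w)=\pi^\sharp(i_1^\sharp(w))=1.
\]
By compactness, $P[t_n]^\sharp(w)=1$ for some $n$. Since $i_0\colon P\to P[2]$ equals $P[t_n]\circ i_{-n-1}$, we conclude that $i_0^\sharp(w)=1$.
\end{proof}

\begin{theorem}\label{t:criterion}
A tame functor $H$ preserves compactness if and only if, for every finite poset $P$,
\begin{enumerate}
\item\label{i:compact} the frame $H\Up(\min P)$ is compact, and
\item\label{i:codense} the homomorphism $H\Up P\to H\Up(\min P)$ is codense.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \eqref{i:compact} is necessary because finite frames are compact, and \eqref{i:codense} is necessary by Proposition~\ref{p:necessary}.

Conversely, assume both conditions. By Remark~\ref{r:codense}, $H$ maps finite frames to compact frames. Let $t\colon Q\to P$ be a monotone map between finite posets with $\Up t$ codense. Then $\up t[Q]=P$, so the image of $t$ contains $\min P$. Hence the inclusion of $\min P$ factors as $t\circ s$, and $s$ is monotone since its domain is an antichain. By \eqref{i:codense}, $H\Up s\circ H\Up t$ is codense, and therefore $H\Up t$ is codense. Now apply Proposition~\ref{p:sufficient}.
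\end{proof}

\begin{example}
Condition \eqref{i:codense} cannot be omitted, even for functors that preserve finite frames. Let $\Lambda$ be the poset with two incomparable elements below a third. The functor that maps a frame $K$ to the frame of monotone maps $\Lambda\to K$ has a left adjoint $H$. Explicitly, $HL$ is the coproduct of three copies of $L$, modulo the relations that put the first two injections below the third. So $H$ is tame, and for finite $P$ we have $H\Up P\cong\Up(P^\Lambda)$, where $P^\Lambda$ is the poset of monotone maps. Every monotone map $\Lambda\to\min\Lambda$ is constant, and no constant map lies below the identity of $\Lambda$. Thus \eqref{i:codense} fails for $P=\Lambda$, and $H$ does not preserve compactness.
\end{example}

\section{Generalized powerlocales on compact frames}\label{s:power}

To apply Theorem~\ref{t:criterion} to $V_T$, we have to compute this functor on finite frames and to show that it is tame. We first recall its definition from \cite{VVV}.

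\subsection{The construction}

We call a functor $T\colon\Set\to\Set$ \emph{admissible} if it preserves inclusions and weak pullbacks, and $TX$ is the union of the sets $TB$ with $B\subseteq X$ finite. These are the standing assumptions of \cite{VVV}. Examples are the finite powerset functor $\Pow_\omega$ and the functors of lists, of finite multisets and of finitely supported probability distributions. The class is closed under composition, finite products and coproducts. From now on, $T$ is admissible.

\begin{notation}
The \emph{lifting} of a relation $R\subseteq X\times Y$ with projections $p_1,p_2$ is
\[
\Tb R\coloneqq\{(Tp_1(z),Tp_2(z))\mid z\in TR\}\subseteq TX\times TY.
\]
We write $\leq_T$ and $\in_T$ for the liftings of $\leq$ and $\in$, and $R\mathbin{;}R'$ for the composite ``first $R$, then $R'$''.
\end{notation}

\begin{remark}\label{r:lifting}
Lifting is monotone, maps the graph of $f$ to the graph of $Tf$, and commutes with converses, composites and restrictions to subsets; moreover $\overline{TS}R=\Tb\,\overline{S}R$ \cite[Section~2.3]{VVV}. We use these facts and the following consequences without comment.
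\begin{enumerate}
\item $(Tf(\xi),Tg(\zeta))\in\Tb R$ if and only if $(\xi,\zeta)\in\Tb\{(x,y)\mid (f(x),g(y))\in R\}$.
\item If $(f(x),g(x))\in R$ for all $x$, then $(Tf(\xi),Tg(\xi))\in\Tb R$ for all $\xi$.
\item If $P$ is a preordered set, then so is $TP$ under $\leq_T$, and $T$ preserves monotone maps.
\end{enumerate}
Also, $\Tb R$ is the union of the $\Tb R_0$ with $R_0\subseteq R$ finite.
\end{remark}

Let $L$ be a frame. Since $T$ preserves finite intersections, each finite $\Gamma\subseteq TL$ is contained in $TB$ for a least finite $B\subseteq L$. The set of \emph{slim redistributions} of $\Gamma$ is
\[
\SRD(\Gamma)\coloneqq\{\Psi\in T\Pow B\mid\gamma\in_T\Psi\text{ for all }\gamma\in\Gamma\}.
\]

\begin{definition}[{\cite[Section~3]{VVV}}]
Let $L$ and $K$ be frames. We call a function $v\colon TL\to K$ a \emph{valuation} if it satisfies
\begin{align*}
&(\nabla1)&& v(\alpha)\leq v(\beta)&&(\alpha\leq_T\beta),\\
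&(\nabla2)&& \textstyle\bigwedge_{\gamma\in\Gamma}v(\gamma)\leq\bigvee\{v(\Tmeet\Psi)\mid\Psi\in\SRD(\Gamma)\}&&(\Gamma\subseteq TL\text{ finite}),\\
&(\nabla3)&& \textstyle v(\Tjoin\Phi)\leq\bigvee\{v(\beta)\mid\beta\in_T\Phi\}&&(\Phi\in T\Pow L).
\end{align*}
The \emph{$T$-powerlocale} $V_TL$ is the frame presented by generators $\nabla\alpha$, for $\alpha\in TL$, and the relations stating that $\nabla$ is a valuation. Thus homomorphisms $V_TL\to K$ correspond to valuations $TL\to K$. The rule $V_Th(\nabla\alpha)=\nabla Th(\alpha)$ makes $V_T$ an endofunctor on $\Frm$.
\end{definition}

The next two lemmas are elementary consequences of the axioms (cf.\ \cite[Section~3]{VVV}).

\begin{lemma}\label{l:meets}
Given $(\nabla1)$, the axiom $(\nabla2)$ is equivalent to
\begin{equation}\tag{$\nabla2'$}
\textstyle\bigwedge_{\gamma\in\Gamma}v(\gamma)\leq\bigvee\{v(\beta)\mid\beta\leq_T\gamma\text{ for all }\gamma\in\Gamma\}\qquad(\Gamma\subseteq TL\text{ finite}).
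\end{equation}
In particular, every element of $V_TL$ is a join of generators.
\end{lemma}

\begin{proof}
We show that the right-hand sides agree. If $\Psi\in\SRD(\Gamma)$, then $\Tmeet\Psi$ is a lower bound of $\Gamma$, because $b\in S$ implies $\bigwedge S\leq b$. Conversely, let $\beta$ be a lower bound of $\Gamma$. With $B$ as above, define $s\colon L\to\Pow B$ by $s(x)=B\cap\up x$. Then $Ts(\beta)\in\SRD(\Gamma)$, and $\beta\leq_T\Tmeet Ts(\beta)$ because $x\leq\bigwedge s(x)$. For the last assertion, note that $(\nabla1)$ makes $(\nabla2')$ an equality, so that the joins of generators form a subframe.
\end{proof}

\begin{lemma}\label{l:continuous}
Let $v\colon TL\to K$ be a valuation, $B$ a set and $\sigma\in TB$. The map $L^B\to K$, $a\mapsto v(Ta(\sigma))$ is Scott-continuous. Consequently, $V_T$ is locally continuous.
\end{lemma}

\begin{proof}
The map is monotone by $(\nabla1)$. Let $a$ be the join of a directed family $(a_i)_{i\in I}$, and put $\varphi(b)=\{a_i(b)\mid i\in I\}$. Then $Ta(\sigma)=\Tjoin T\varphi(\sigma)$. If $\beta\in_TT\varphi(\sigma)$, then $(\beta,\sigma)\in\Tb R_0$ for a finite $R_0\subseteq\{(x,b)\mid x\in\varphi(b)\}$. Choose $i$ with $x\leq a_i(b)$ for all $(x,b)\in R_0$. Then $\beta\leq_TTa_i(\sigma)$. By $(\nabla3)$ and $(\nabla1)$, $v(Ta(\sigma))\leq\bigvee_iv(Ta_i(\sigma))$. Local continuity follows, since by Lemma~\ref{l:meets} it can be checked on generators.
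\end{proof}

We write $\Opn X$ for the frame of open subsets of a space $X$, and $TX$ for the value of $T$ on the underlying set.

\begin{lemma}\label{l:sound}
For every topological space $X$, the map
\[
T\Opn X\to\Pow(TX),\qquad\alpha\mapsto[\alpha]\coloneqq\{\xi\in TX\mid\xi\in_T\alpha\}
\]
is a valuation. For a continuous map $t\colon X'\to X$ we have $[T(t^{-1})(\alpha)]=(Tt)^{-1}[\alpha]$.
\end{lemma}

\begin{proof}
Axiom $(\nabla1)$ holds because $x\in U\subseteq U'$ implies $x\in U'$. Axiom $(\nabla3)$ holds because $x\in\bigcup S$ means $(x,S)\in({\in}\mathbin{;}{\in})$. For $(\nabla2')$, let $\Gamma\subseteq TB$ with $B\subseteq\Opn X$ finite, and let $\xi\in[\gamma]$ for all $\gamma\in\Gamma$. Let $n(x)$ be the intersection of the members of $B$ containing $x$. Then $\xi\in_TTn(\xi)$, and $Tn(\xi)\leq_T\gamma$ for all $\gamma\in\Gamma$. The last assertion is the lifting of the equivalence $x\in t^{-1}[U]\iff t(x)\in U$.
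\end{proof}

On posets, $V_T$ turns out to be the posetification of $T$ in the sense of \cite{BKV}.

\begin{proposition}\label{p:upsets}
For every preordered set $P$, the assignment $\nabla\alpha\mapsto[\alpha]$ defines an isomorphism $\kappa_P\colon V_T\Up P\to\Up(TP)$, natural in $P$.
\end{proposition}

\begin{proof}
Each $[\alpha]$ is an upset, since $y\geq x\in U$ implies $y\in U$ for $U\in\Up P$. By Lemma~\ref{l:sound}, $\kappa_P$ is a well-defined natural homomorphism. Let $u\colon P\to\Up P$ be the map $x\mapsto\up x$. Then $[Tu(\xi)]=\up\xi$, so $\kappa_P$ is surjective.

Next, $\xi\in[\alpha]$ is equivalent to $Tu(\xi)\leq_T\alpha$. Put $\varphi(U)=u[U]$, so that $\bigcup\varphi(U)=U$. The elements $\beta\in_TT\varphi(\alpha)$ are exactly the $Tu(\xi)$ with $\xi\in[\alpha]$. Hence $(\nabla1)$ and $(\nabla3)$ give
\[
w=\bigvee\{\nabla Tu(\xi)\mid\xi\in\kappa_P(w)\}
\]
when $w=\nabla\alpha$. By Lemma~\ref{l:meets} this formula holds for every $w$, so $\kappa_P$ is injective.
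\end{proof}

\subsection{Preservation of colimits and of compactness}

\begin{proposition}\label{p:coequalizers}
The functor $V_T$ preserves reflexive coequalizers.
\end{proposition}

\begin{proof}
Let $q\colon N\to L$ be the coequalizer of a reflexive pair $f,g\colon M\rightrightarrows N$, and let $v\colon TN\to K$ be a valuation with $v\circ Tf=v\circ Tg$. We must find a unique valuation $v'\colon TL\to K$ with $v'\circ Tq=v$. Let $r\colon L\to N$ be the right adjoint of $q$. It is a monotone section of $q$, so the only candidate is $v'\coloneqq v\circ Tr$.

Let $\alpha\in TB$ with $B\subseteq N$ finite. By Lemma~\ref{l:continuous}, the map $\phi\colon N^B\to K$, $a\mapsto v(Ta(\alpha))$ satisfies the hypotheses of Lemma~\ref{l:scott}. The inclusion $B\to N$ and the restriction of $rq$ to $B$ have the same composite with $q$. Hence $v(\alpha)=v(T(rq)(\alpha))$, i.e.\ $v=v'\circ Tq$.

It remains to check that $v'$ is a valuation. Axiom $(\nabla1)$ holds because $r$ is monotone. For $(\nabla2')$, the meet $\bigwedge_{\gamma\in\Gamma}v'(\gamma)$ lies below the join of the elements $v(\beta)=v'(Tq(\beta))$ with $\beta\leq_TTr(\gamma)$ for all $\gamma\in\Gamma$. For each such $\beta$, the element $Tq(\beta)$ is a lower bound of $\Gamma$.

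For $(\nabla3)$, let $\Phi\in T\Pow L$ and put $\Phi'=T\Pow r(\Phi)$. Since $q(\bigvee r[S])=\bigvee S$,
\[
v'(\Tjoin\Phi)=v(\Tjoin\Phi')\leq\bigvee\{v'(Tq(\beta))\mid\beta\in_T\Phi'\}.
\]
Finally, $\beta\in_T\Phi'$ implies $Tq(\beta)\in_T\Phi$, because $x\in r[S]$ implies $q(x)\in S$.
\end{proof}

\begin{lemma}\label{l:coherent}
For every $D\in\DL$, the frame $V_T\Idl D$ is the colimit of the frames $V_TA$, with $A$ ranging over the finite sublattices of $D$.
\end{lemma}

\begin{proof}
Put $N=\Idl D$. The set $TD$ is the union of the sets $TA$. So a cocone with vertex $K$ is a function $v\colon TD\to K$ whose restriction to each $TA$ is a valuation. We must show that $v$ extends uniquely to a valuation on $TN$. Uniqueness follows from Lemma~\ref{l:continuous}, since the inclusion of a finite subset $B$ into $N$ is a directed join of maps $B\to D$.

The function $v$ satisfies $(\nabla1)$, $(\nabla2')$, and $(\nabla3)$ for $\Phi\in T\Pow_\omega D$, because the data of each instance lie in one finite sublattice. Define
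\[
\bar v(\alpha)\coloneqq\bigvee\{v(\delta)\mid\delta\in TD,\ \delta\leq_T\alpha\}\qquad(\alpha\in TN).
\]
Then $\bar v$ extends $v$ and satisfies $(\nabla1)$. Axiom $(\nabla2')$ for $\bar v$ follows from distributivity in $K$ and $(\nabla2')$ for $v$.

For $(\nabla3)$, let $\Phi\in T\Pow N$ and $\delta\in TD$ with $\delta\leq_T\Tjoin\Phi$. Consider the relation
\[
R\coloneqq\{(S_0,S)\in\Pow_\omega D\times\Pow N\mid S_0\subseteq\dn S\}.
\]
If $d\in D$ and $d\leq\bigvee S$, then $d\leq\bigvee S_0$ for some $S_0$ with $(S_0,S)\in R$. Lifting this, we find $\Psi\in T\Pow_\omega D$ with $\delta\leq_T\Tjoin\Psi$ and $(\Psi,\Phi)\in\Tb R$. Hence $v(\delta)\leq\bigvee\{v(\delta')\mid\delta'\in_T\Psi\}$. Since $({\in}\mathbin{;}R)\subseteq({\leq}\mathbin{;}{\in})$, for each $\delta'\in_T\Psi$ there is $\beta$ with $\delta'\leq_T\beta\in_T\Phi$. Therefore $v(\delta)\leq\bigvee\{\bar v(\beta)\mid\beta\in_T\Phi\}$.
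\end{proof}

\begin{proposition}\label{p:tame}
The functor $V_T$ is tame.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:continuous} and Proposition~\ref{p:coequalizers}, only directed colimits remain. The finitely presentable objects of $\DL$ are the finite lattices. By image factorization, the inclusions of finite sublattices of $D$ are cofinal among all homomorphisms from finite lattices to $D$. So Lemma~\ref{l:coherent} says that $V_T\circ\Idl\colon\DL\to\Frm$ is the pointwise left Kan extension of its restriction to finitely presentable objects. Such a functor preserves directed colimits (see \cite[Chapter~1]{AR}).

Let $L$ be the colimit of a directed diagram $(L_i)$ of frames, and use the notation of \eqref{e:colimit}. We have just seen that $V_T\Idl D$ and $V_T\Idl D'$ are the colimits of $(V_T\Idl L_i)$ and $(V_T\Idl\Idl L_i)$. By Proposition~\ref{p:coequalizers}, $V_T$ preserves the coequalizer \eqref{e:colimit} and the presentation \eqref{e:presentation} of each $L_i$. Since colimits commute with coequalizers, $V_TL$ is the colimit of $(V_TL_i)$.
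\end{proof}

We can now prove the conjecture.

\begin{theorem}\label{t:conjecture}
For an admissible functor $T$, the following are equivalent.
\begin{enumerate}
\item\label{i:fin} $T$ maps finite sets to finite sets.
\item\label{i:cpt} $V_T$ maps compact frames to compact frames.
\item\label{i:reg} $V_T$ maps compact regular frames to compact regular frames.
\end{enumerate}
\end{theorem}

\begin{proof}
For a finite set $X$, ordered by equality, Proposition~\ref{p:upsets} gives $V_T\Pow X\cong\Pow(TX)$. This frame is compact exactly when $TX$ is finite. As $\Pow X$ is compact regular, \eqref{i:reg} implies \eqref{i:fin}. Since $V_T$ preserves regularity \cite[Section~4]{VVV}, \eqref{i:cpt} implies \eqref{i:reg}.

Assume \eqref{i:fin}. By Proposition~\ref{p:tame} we may use Theorem~\ref{t:criterion}, whose first condition we have just checked. By Proposition~\ref{p:upsets}, the second condition says that, for a finite poset $P$, the only upset of $TP$ containing $T(\min P)$ is $TP$. Choose a function $r\colon P\to\min P$, not necessarily monotone, with $r(p)\leq p$ for all $p$. Then every $\xi\in TP$ satisfies $Tr(\xi)\leq_T\xi$, and $Tr(\xi)\in T(\min P)$. This proves \eqref{i:cpt}.
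\end{proof}

\section{Lifting monads}\label{s:monads}

In \cite[Section~3]{VVV}, natural transformations between set functors are lifted to powerlocales under additional hypotheses. Tameness allows us to lift all of them, and to do so compatibly with composition of functors. The tool is the following analogue for frames of a principle of Kurz and Rosick\'y \cite{KR}.

\begin{lemma}\label{l:extension}
Let $G$ and $H$ be tame, and let $\theta_P\colon G\Up P\to H\Up P$ be a family of homomorphisms, natural in the preordered set $P$. There is a unique natural transformation $G\to H$ whose component at each $\Up P$ is $\theta_P$.
\end{lemma}

\begin{proof}
For finite $X$, put $\tau_X\coloneqq\theta_{\Pow X}\colon GFX\to HFX$. By Notation~\ref{n:frames}, these maps are natural for all homomorphisms between finitely generated free frames. For an arbitrary set $Y$, let $\tau_Y\colon GFY\to HFY$ be the colimit of the maps $\tau_{Y_0}$ with $Y_0\subseteq Y$ finite.

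We check that $\tau_Y\circ Gh=Hh\circ\tau_X$ for every homomorphism $h\colon FX\to FY$. This is clear if $X$ is finite and $h$ factors through some $FY_0$. For finite $X$, every $h$ is a directed join of such homomorphisms, and the equation follows from local continuity. For arbitrary $X$, it follows because $GFX$ is the colimit of the $GFX_0$ with $X_0\subseteq X$ finite.

Every frame $L$ is, naturally, a reflexive coequalizer $FFL\rightrightarrows FL\to L$, and $G$ and $H$ preserve it. So $\tau$ induces homomorphisms $\bar\theta_L\colon GL\to HL$, natural in $L$. For finite $X$, each $k\colon FX\to L$ lifts through $FL\to L$, and therefore
\[
\bar\theta_L\circ Gk=Hk\circ\theta_{\Pow X}.
\]
By Lemma~\ref{l:approx}, these equations determine $\bar\theta_L$, which proves uniqueness. For $L=\Up P$ they are also satisfied by $\theta_P$, because each $k$ is induced by a monotone map $P\to\Pow X$. Hence $\bar\theta_{\Up P}=\theta_P$.
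\end{proof}

\begin{notation}
For a possibly empty sequence $\mathbf T=(T_1,\dots,T_n)$ of admissible functors, put $|\mathbf T|=T_1\cdots T_n$ and $V_{\mathbf T}=V_{T_1}\cdots V_{T_n}$. Iterating Proposition~\ref{p:upsets} gives a natural isomorphism
\[
\kappa^{\mathbf T}_P\colon V_{\mathbf T}\Up P\to\Up(|\mathbf T|P).
\]
By Remark~\ref{r:lifting}, the preorder on $|\mathbf T|P$ is the lifting of that of $P$ along the composite $|\mathbf T|$. For a concatenation we have $\kappa_P^{\mathbf{ST}}=\kappa^{\mathbf S}_{|\mathbf T|P}\circ V_{\mathbf S}\kappa_P^{\mathbf T}$.
\end{notation}

\begin{proposition}\label{p:hat}
For each natural transformation $\rho\colon|\mathbf S|\to|\mathbf T|$ there is a unique natural transformation $\widehat\rho\colon V_{\mathbf T}\to V_{\mathbf S}$ such that, for every preordered set $P$,
\[
\kappa_P^{\mathbf S}\circ\widehat\rho_{\Up P}=\Up(\rho_P)\circ\kappa_P^{\mathbf T}.
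\]
The assignment $\rho\mapsto\widehat\rho$ preserves identities and reverses composition. For every admissible $T'$ it satisfies $\widehat{T'\rho}=V_{T'}\widehat\rho$ and $\widehat{\rho T'}=\widehat\rho\,V_{T'}$.
\end{proposition}

\begin{proof}
The map $\rho_P$ is monotone: if $z\in|\mathbf S|({\leq})$ witnesses $\xi\leq\zeta$, then $\rho_{\leq}(z)$ witnesses $\rho_P(\xi)\leq\rho_P(\zeta)$. So existence and uniqueness follow from Proposition~\ref{p:tame} and Lemma~\ref{l:extension}. The remaining assertions follow from uniqueness. This is immediate for identities and composites. For the last two equations, naturality of $\kappa^{T'}$ and of $\widehat\rho$ gives, respectively,
\begin{align*}
\kappa_P^{T'\mathbf S}\circ V_{T'}\widehat\rho_{\Up P}
&=\kappa^{T'}_{|\mathbf S|P}\circ V_{T'}\Up(\rho_P)\circ V_{T'}\kappa_P^{\mathbf T}
=\Up(T'\rho_P)\circ\kappa_P^{T'\mathbf T},\\
\kappa_P^{\mathbf ST'}\circ\widehat\rho_{V_{T'}\Up P}
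&=\kappa^{\mathbf S}_{T'P}\circ\widehat\rho_{\Up(T'P)}\circ V_{\mathbf T}\kappa_P^{T'}
=\Up(\rho_{T'P})\circ\kappa_P^{\mathbf TT'}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{t:monad}
Let $S$ and $T$ be admissible. Then $V_{TS}\cong V_TV_S$. If $(T,\eta,\mu)$ is a monad on $\Set$, then $(V_T,\widehat\eta,\widehat\mu)$ is a comonad on $\Frm$.
\end{theorem}

\begin{proof}
The sequences $(TS)$ and $(T,S)$ have the same composite. Applying Proposition~\ref{p:hat} to its identity transformation, in both directions, gives mutually inverse transformations. For the second assertion, regard the domain of $\eta$ as the composite of the empty sequence, and the domain of $\mu$ as the composite of $(T,T)$. We obtain $\widehat\eta\colon V_T\to\mathrm{Id}$ and $\widehat\mu\colon V_T\to V_TV_T$, and Proposition~\ref{p:hat} turns the monad laws into the comonad laws.
\end{proof}

\begin{remark}
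Preservation of finite sets plays no role here. For instance, the list, multiset and distribution monads all induce monads on $\Loc$. Lemma~\ref{l:extension} also characterizes $V_T$ without reference to $\nabla$: up to isomorphism, it is the only tame functor $H$ with $H\Up P\cong\Up(TP)$ naturally in $P$.
\end{remark}

\section{Generalized powerlocales on compact Hausdorff spaces}\label{s:CH}

The functor $\Opn$ is a dual equivalence between the category $\CH$ of compact Hausdorff spaces and the category of compact regular frames \cite[Section~III.1]{Stone}. Let $T$ be admissible and preserve finite sets. By Theorem~\ref{t:conjecture}, there is a functor $\V_T\colon\CH\to\CH$ with
\[
\Opn(\V_TX)=V_T\Opn X.
\]
By Lemma~\ref{l:meets}, the open sets $\nabla\alpha$ form a base of $\V_TX$. We now describe this space without using frames.

\begin{definition}
A compact Hausdorff space $X$ has a unique compatible uniformity, whose entourages are the neighbourhoods $E$ of the diagonal. The \emph{lifted uniformity} on $TX$ is the one with base given by the relations $\Tb E$. These form a base of a uniformity by Remark~\ref{r:lifting}.
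\end{definition}

By Lemma~\ref{l:sound}, each $\xi\in TX$ determines a homomorphism $V_T\Opn X\to\{0,1\}$. This gives a function $e\colon TX\to\V_TX$, natural in $X$, such that
\[
e(\xi)\in\nabla\alpha\iff\xi\in_T\alpha.
\]
The next theorem generalizes the classical description of the Vietoris hyperspace by finite subsets; see \cite{Vickers} for a localic version of that description in the metric case.

\begin{theorem}\label{t:completion}
Let $T$ be an admissible functor that preserves finite sets. For every compact Hausdorff space $X$, the map $e$ exhibits $\V_TX$ as the Hausdorff completion of $TX$ with the lifted uniformity. For a continuous map $t$, the map $\V_Tt$ is the one induced by $Tt$ on the completions.
\end{theorem}

\begin{proof}
The space $Y\coloneqq\V_TX$ is compact Hausdorff, hence complete. It is therefore enough to show that $e$ has dense image and that the lifted uniformity is the inverse image under $e$ of the uniformity of $Y$. The assertion on maps then follows from naturality of $e$.

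We prove density. Suppose $\nabla\alpha\neq\varnothing$. Let $\Opn^+$ be the set of nonempty open subsets of $X$, and put $\varphi(U)=\{U\}\cap\Opn^+$. Since $\bigcup\varphi(U)=U$, axiom $(\nabla3)$ shows that there is some $\beta\in_TT\varphi(\alpha)$. Thus $(\beta,\alpha)$ lies in the lifting of the diagonal of $\Opn^+$, and so $\alpha\in T\Opn^+$. Choose $c\colon\Opn^+\to X$ with $c(U)\in U$. Then $Tc(\alpha)\in_T\alpha$, i.e.\ $e(Tc(\alpha))\in\nabla\alpha$.

We prove that each $\Tb E$ contains the inverse image of an entourage of $Y$. Choose an open cover $\mathcal U$ of $X$ with $U\times U\subseteq E$ for all $U\in\mathcal U$, and let $k\colon\Opn X\to\Pow\Opn X$ be constant with value $\mathcal U$. Every $\beta\in T\Opn X$ satisfies $\beta\leq_T\Tjoin Tk(\beta)$, and every $\alpha\in_TTk(\beta)$ lies in $T\mathcal U$. By $(\nabla1)$ and $(\nabla3)$, the sets $\nabla\alpha$ with $\alpha\in T\mathcal U$ cover each $\nabla\beta$, and hence they cover $Y$. So
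\[
W\coloneqq\bigcup_{\alpha\in T\mathcal U}\nabla\alpha\times\nabla\alpha
\]
is an entourage of $Y$. If $(e(\xi),e(\zeta))\in W$, then $\xi\in_T\alpha$ and $\zeta\in_T\alpha$ for some $\alpha\in T\mathcal U$. Two points in a common member of $\mathcal U$ are related by $E$, so $(\xi,\zeta)\in\Tb E$.

We prove that $e$ is uniformly continuous. Let $W$ be any entourage of $Y$. By compactness, there are $\alpha_1,\dots,\alpha_n$ such that the $\nabla\alpha_j$ cover $Y$ and $\nabla\alpha_j\times\nabla\alpha_j\subseteq W$. For an entourage $E$ of $X$ and $U\in\Opn X$, let $c_E(U)$ be the interior of $\{x\mid E[x]\subseteq U\}$. The maps $c_E\colon\Opn X\to\Opn X$ form a directed family whose join is the identity. By Lemma~\ref{l:continuous} and compactness of $Y$, there is $E$ such that the sets $\nabla Tc_E(\alpha_j)$ still cover $Y$. Let $(\xi,\zeta)\in\Tb E$, and choose $j$ with $\xi\in_TTc_E(\alpha_j)$. If $x\in c_E(U)$ and $(x,y)\in E$, then $y\in U$; hence $\zeta\in_T\alpha_j$. Also $\xi\in_T\alpha_j$, because $c_E(U)\subseteq U$. Therefore $(e(\xi),e(\zeta))\in W$.
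\end{proof}

\begin{example}
If $(X,d)$ is a compact metric space, then $\V_TX$ is the completion of $TX$ for the extended pseudometric
\[
d_T(\xi,\zeta)=\inf\bigl\{r\geq0\mid(\xi,\zeta)\in\Tb\{(x,y)\mid d(x,y)\leq r\}\bigr\}.
\]
For $T=\Pow_\omega$ this is the Hausdorff distance between finite sets, and $\V_TX$ is the Vietoris hyperspace.
\end{example}

We close with the use that \cite{AD} makes of the two preservation properties. By \cite[Section~1]{AD}, if $\mathsf C$ is a cocomplete category monadic over $\Set$ and an endofunctor on $\mathsf C$ preserves colimits of $\omega$-chains and reflexive coequalizers, then its category of algebras is monadic over $\Set$.

\begin{theorem}\label{t:monadic}
Let $T$ be admissible. The opposite of the category of coalgebras for $V_T^{\op}\colon\Loc\to\Loc$ is monadic over $\Set$. If $T$ preserves finite sets, the same holds for $\V_T\colon\CH\to\CH$.
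\end{theorem}

\begin{proof}
For the first assertion, take $\mathsf C=\Frm$ and use Proposition~\ref{p:tame}. For the second, take $\mathsf C=\CH^{\op}$, which is monadic over $\Set$ \cite[5.15.3]{Duskin}. Compact regular locales are reflective in $\Loc$ \cite{BM}, so their limits are computed in $\Loc$. By Proposition~\ref{p:tame}, $\V_T$ preserves codirected limits and coreflexive equalizers.
\end{proof}

\begin{remark}
For $T=\Pow_\omega$, the second assertion is \cite[Theorem~2.9]{AD}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} M.~Abbadini and I.~Di~Liberti. Duality for coalgebras for Vietoris and monadicity. arXiv preprint, 2023.

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y. \emph{Locally Presentable and Accessible Categories}. Cambridge University Press, 1994.

\bibitem{BKV} A.~Balan, A.~Kurz and J.~Velebil. Positive fragments of coalgebraic logics. \emph{Log. Methods Comput. Sci.}, 11(3), 2015.

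\bibitem{BM} B.~Banaschewski and C.~J. Mulvey. Stone--\v{C}ech compactification of locales I. \emph{Houston J. Math.}, 6:301--312, 1980.

\bibitem{BGV} N.~Bezhanishvili, J.~de~Groot and Y.~Venema. Coalgebraic geometric logic: basic theory. \emph{Log. Methods Comput. Sci.}, 18(4), 2022.

\bibitem{Duskin} J.~Duskin. Variations on Beck's tripleability criterion. In \emph{Reports of the Midwest Category Seminar III}, Lecture Notes in Math. 106, pages 74--129. Springer, 1969.

\bibitem{Stone} P.~T. Johnstone. \emph{Stone Spaces}. Cambridge University Press, 1982.

\bibitem{Johnstone} P.~T. Johnstone. Vietoris locales and localic semilattices. In \emph{Continuous Lattices and their Applications}, pages 155--180. Dekker, 1985.

\bibitem{JV} P.~T. Johnstone and S.~Vickers. Preframe presentations present. In \emph{Category Theory (Como, 1990)}, Lecture Notes in Math. 1488, pages 193--212. Springer, 1991.

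\bibitem{KR} A.~Kurz and J.~Rosick\'y. Strongly complete logics for coalgebras. \emph{Log. Methods Comput. Sci.}, 8(3), 2012.

\bibitem{Moss} L.~S. Moss. Coalgebraic logic. \emph{Ann. Pure Appl. Logic}, 96:277--317, 1999.

\bibitem{TV} C.~Townsend and S.~Vickers. Coherence for geometricity. Preprint, 2014.

\bibitem{VVV} Y.~Venema, S.~Vickers and J.~Vosmaer. Generalised powerlocales via relation lifting. \emph{Math. Structures Comput. Sci.}, 23(1):142--199, 2013. arXiv:1202.3264.

\bibitem{Vermeulen} J.~J.~C. Vermeulen. Proper maps of locales. \emph{J. Pure Appl. Algebra}, 92:79--107, 1994.

\bibitem{Vickers} S.~Vickers. Localic completion of generalized metric spaces II: powerlocales. \emph{J. Log. Anal.}, 1, 2009.

\bibitem{VT} S.~Vickers and C.~Townsend. A universal characterization of the double powerlocale. \emph{Theoret. Comput. Sci.}, 316:297--321, 2004.

\bibitem{Vietoris} L.~Vietoris. Bereiche zweiter Ordnung. \emph{Monatsh. Math. Phys.}, 32:258--280, 1922.

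\end{thebibliography}
\end{document}
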